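\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\bG}{\mathbb G}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title{On Typical Paths in the Affine Sieve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a zero-one law, with an explicit series as criterion, for the number of prime factors of a polynomial along a random walk on a thin group, and along the convergents of almost every real number. In particular, almost primes recur along the walk exactly when the polynomial is irreducible on the group, and $\liminf\Omega(p_nq_n)/\log n\approx0.373365$ for almost every real number. The results are unconditional.
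\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Affine Sieve of Bourgain-Gamburd-Sarnak \cite{BGS} and Salehi Golsefidy-Sarnak \cite{SGS} finds, in a linear group without toric quotients, a Zariski dense set of elements at which a given polynomial has boundedly many prime factors. It does not say whether one keeps meeting such elements while traveling through the group. Here we determine how few, and how many, prime factors are seen along a typical path.

To fix the setting, let $\G<\SL_N(\Z)$ be finitely generated, and assume that its Zariski closure $\bG$ is connected, simply connected and perfect.\footnote{For instance, $\bG=\SL_N$ or $\operatorname{Sp}_N$. The index of $\G$ in $\bG(\Z)$ may be infinite.} Let $\mu$ be a symmetric probability measure on $\G$ whose support is finite, generates $\G$, and contains the identity. The associated random walk is
$$
\g_n\ :=\ s_1s_2\cdots s_n,
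$$
where the $s_i$ are independent with law $\mu$. Let $f$ be an integer polynomial in the matrix entries which cuts out on $\bG$ a reduced hypersurface with $k\ge1$ irreducible components over $\Q$. Write $\omega(m)$ and $\Omega(m)$ for the number of prime factors of $m$ without and with multiplicity; both are $\infty$ at $m=0$.

At a single time $n$, the following is known; see Kowalski \cite{Ko1} and \cite[Theorem 4.12]{Ko2}.

\begin{thm}[\cite{BGS,Ko1,Ko2}]\label{thm:old}
Let $\bG=\SL_N$. There is an $R$ for which $\bP[\omega(f(\g_n))\le R]\gg n^{-k}$ as $n\to\infty$. Moreover $(\omega(f(\g_n))-k\log n)/\sqrt{k\log n}$ converges in law to a standard Gaussian.
\end{thm}

The extremes along a path are not accessible from Theorem \ref{thm:old}. They come from events of probability about $1/n$, far outside the Gaussian range, and these events are correlated in time. For a product of $k$ independent uniform integers in $[1,C^n]$, drawn afresh for each $n$, Kontorovich-Lagarias \cite{KL} found the lower limit of $\Omega/\log n$ by combining the Sathe-Selberg formula with the Borel-Cantelli lemmas. For the integers $f(\g_n)$, neither that formula nor independence is available.

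\subsection{The Zero-One Law}\

Throughout, $X_n$ is a Poisson variable of mean $k\log n$, so that
$$
\pi_n(r)\ :=\ \bP[X_n=r]\ =\ \frac{(k\log n)^r}{n^k\,r!}.
$$
To a sequence $R(n)$ of non-negative integers we attach the two series
$$
\Sigma^-(R):=\sum_{n\ge2}\bP[X_n\le R(n)],
\qquad
\Sigma^+(R):=\sum_{n\ge2}\bP[X_n\ge R(n)].
$$

\begin{thm}\label{thm:main1}
Let $R(n)$ be any sequence of non-negative integers.
\begin{enumerate}
\item Let $k\ge2$. The probability that
$$
\Omega(f(\g_n))\le R(n)\quad\text{for infinitely many }n
$$
is $0$ if $\Sigma^-(R)<\infty$, and is $1$ otherwise. The same holds for $\omega$.
\item Let $k\ge1$. The probability that
$$
\omega(f(\g_n))\ge R(n)\quad\text{for infinitely many }n
$$
is $0$ if $\Sigma^+(R)<\infty$, and is $1$ otherwise.
\end{enumerate}
\end{thm}

A more classical path is traced by the convergents $p_n/q_n$ of a real number $\alpha$, and it obeys the same law.

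\begin{thm}\label{thm:main2}
Let $F\in\Z[x,y]$ be a product of $k\ge1$ pairwise non-proportional polynomials, each irreducible over $\Q$. Let $R(n)$ be a sequence of non-negative integers which is eventually non-decreasing. Then for Lebesgue almost every $\alpha$:
\begin{enumerate}
\item if $k\ge2$, then $\Omega(F(p_n,q_n))\le R(n)$ infinitely often if and only if $\Sigma^-(R)=\infty$, and likewise for $\omega$;
\item $\omega(F(p_n,q_n))\ge R(n)$ infinitely often if and only if $\Sigma^+(R)=\infty$.
\end{enumerate}
\end{thm}

\begin{rmk}
Conditions on $q_n$ alone are governed by a theorem of Erd\H os \cite{Er70}. Harman \cite[Chapter 6]{Ha} treats approximation with numerator and denominator restricted separately, for example to primes, using sieve bounds for overlaps. In Theorem \ref{thm:main2} the condition is a joint one, and $F$ need not be homogeneous.
\end{rmk}

\begin{rmk}
The main point in the proofs is the correlation between times $n$ and $n+h$ with $h<n$. Conditioning on $\g_n$ only allows one to sieve by primes up to $e^{O(h)}$, which loses a power of $n$ when $h$ is a small power of $n$. We condition instead on the increment $w=\g_n^{-1}\g_{n+h}$, and sieve $f(\g_n)f(\g_nw)$. The resulting singular series is unbounded, but has bounded mean over $w$.
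\end{rmk}

\subsection{Consequences}\

The function $t\mapsto t(1+\log(k/t))$ rises from $0$ to $k$ on $(0,k]$, and then falls to $-\infty$. Let $\beta_k^-<k<\beta_k^+$ be the solutions of
\begin{equation}\label{eq:beta}
t\,(1+\log(k/t))\ =\ k-1,
\end{equation}
with the convention $\beta_1^-=0$. The number $\beta_k^-$ is the constant found in \cite{KL} for independent integers.

\begin{thm}\label{thm:limits}
Let $m_n=f(\g_n)$, or let $m_n=F(p_n,q_n)$. Then almost surely, respectively for almost every $\alpha$,
\begin{align*}
\liminf_{n\to\infty}\frac{\Omega(m_n)-\beta_k^-\log n}{\log\log n}&\ =\ -\frac1{2\log(k/\beta_k^-)}\qquad(k\ge2),\\
\limsup_{n\to\infty}\frac{\omega(m_n)-\beta_k^+\log n}{\log\log n}&\ =\ \frac1{2\log(\beta_k^+/k)}\qquad(k\ge1).
\end{align*}
\end{thm}

The second consequence decides when almost primes are recurrent. Put
$$
T_R\ :=\ \sup\{n\ge1:\Omega(f(\g_n))\le R\},\qquad \sup\emptyset:=0.
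$$

\begin{thm}\label{thm:rec}
There is an $R_0=R_0(\mu,f)$ such that the following holds for every $R\ge R_0$.
\begin{enumerate}
\item If $k=1$, then $T_R=\infty$ almost surely.
\item If $k\ge2$, then $T_R<\infty$ almost surely. For $\theta>0$, the moment $\bE[T_R^\theta]$ is finite if and only if $\theta<k-1$.
\end{enumerate}
\end{thm}

For independent integers, the divergence of the corresponding moments is in \cite{KL}. We stress that our results concern typical paths only. They say nothing about a specified real number, nor about tori, where the expansion that we use fails.

\subsection{Organization}\

Section \ref{sec:ex} tabulates the constants and works out some examples. Theorem \ref{thm:main1} is proved in \S\ref{sec:pf1}, where the sieve estimates are set up in enough generality to give Theorem \ref{thm:main2} in \S\ref{sec:pf2}. The two consequences are deduced in \S\ref{sec:pf3}.

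\subsection{Notation}\

The symbols $O$, $\ll$ and $\asymp$ have their usual meaning. Implied constants may depend on $\G$, $f$, and the constants $c$, $C$ of \S\ref{sec:sieve}; other dependence is shown by a subscript. The parameter $n$ is always taken large enough in terms of these. The letter $p$ without a subscript is a prime, $\|\cdot\|$ is the Euclidean norm on matrices, and $\G_q$ is the reduction of $\G$ modulo $q$.

\section{Examples and Numerics}\label{sec:ex}

To three decimals, the first solutions of \eqref{eq:beta} are as follows.
$$
\begin{array}{c|ccccc}
k&1&2&3&4&5\\ \hline
\beta_k^-&0&0.373&0.914&1.530&2.193\\
\beta_k^+&2.718&4.311&5.764&7.145&8.480
\end{array}
$$

\begin{Ex}
Take $F=xy$. For almost every $\alpha$,
$$
\liminf_{n\to\infty}\frac{\Omega(p_nq_n)}{\log n}=\beta_2^-\approx0.373365,
\qquad
\limsup_{n\to\infty}\frac{\omega(p_nq_n)}{\log n}=\beta_2^+\approx4.311.
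$$
The coefficients of $\log\log n$ in Theorem \ref{thm:limits} are about $-0.298$ and $0.651$. For quadratic irrationals, the lower bound $\beta_2^-$ for the first limit is derived in \cite{KL} from a conjecture.
\end{Ex}

\begin{Ex}
Let $\G<\SL_2(\Z)$ be Zariski dense. The bottom row $(x,y)$ of $\g_n$ gives a Pythagorean triple $(x^2-y^2,2xy,x^2+y^2)$. The hypotenuse has $k=1$, since components are counted over $\Q$. So it is almost prime infinitely often along almost every path. The area has $k=4$, and eventually has more than $1.529\log n$ prime factors.
\end{Ex}

\begin{Ex}
Factors must be counted on the group. The polynomial $x_{11}x_{22}-1$ is irreducible, but on $\SL_2$ it equals $x_{12}x_{21}$. Hence $k=2$, and its almost prime values are transient.
\end{Ex}

\begin{Ex}
Following Dunfield-Thurston \cite{DT}, glue two handlebodies of genus $g$ by the $n$th position of a lazy simple random walk on the mapping class group, and call the result $M_n$. The walk projects to $\operatorname{Sp}_{2g}(\Z)$. When $H_1(M_n,\Z)$ is finite, its order is $|\det B|$ for an off-diagonal $g\times g$ block $B$. The equation $\det B=0$ defines the preimage of the Schubert divisor in the Lagrangian Grassmannian, so $k=1$. Thus, almost surely, infinitely many $M_n$ have finite homology of almost prime order. The corresponding estimate at a single time is due to Kowalski \cite{Ko1,Ko2}.
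\end{Ex}

\section{Proof of Theorem \ref{thm:main1}}\label{sec:pf1}

\subsection{Analysis of the local densities}\

Let $D=\dim\bG$, and regard $\bG$ as a scheme over $\Z$ by taking its closure in $\SL_N$. Since $\bG$ is connected and simply connected, strong approximation \cite{No} says that the closure of $\G$ in $\prod_p\bG(\Z_p)$ is open. So there is a square-free $q_0>1$ such that $\bG$ is smooth away from $q_0$ and, for all $q$,
\begin{equation}\label{eq:SA}
\G_q\ =\ \G_{q'}\times\prod_{p^a\|q,\ p\nmid q_0}\bG(\Z/p^a\Z).
\end{equation}
Here $q'$ is the part of $q$ composed of primes dividing $q_0$. We are free to enlarge $q_0$. Call $p$ \emph{good} if $p\nmid q_0$. From now on, sums and products over $p$ run over good primes.

Let $g(p)$ be the proportion of $x\in\bG(\F_p)$ with $f(x)=0$. Let $g^*(p)$ be the proportion of $x\in\bG(\Z/p^2\Z)$ with $f(x)$ divisible by $p$ but not by $p^2$.

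\begin{lem}\label{lem:local}
We have $g(p)\ll1/p$ and $g^*(p)=g(p)+O(p^{-2})$. For $y\ge2$,
\begin{equation}\label{eq:mertens}
\sum_{p\le y}g(p)\ =\ k\log\log y+O(1).
\end{equation}
\end{lem}

\begin{proof}
Let $V\subset\bG$ be the hypersurface $f=0$. By the Lang-Weil bound \cite{LW}, $g(p)=\nu(p)/p+O(p^{-3/2})$, where $\nu(p)$ counts the geometric components of $V$ modulo $p$ that are defined over $\F_p$. For large $p$, this is the total number of primes of degree one above $p$ in the fields of constants of the $k$ components of $V$. Mertens' theorem in these $k$ fields gives \eqref{eq:mertens}.

As $V$ is reduced, its singular locus has dimension at most $D-2$, and so has $O(p^{D-2})$ points modulo $p$. At any other point of $V(\F_p)$, a proportion $1/p$ of the lifts modulo $p^2$ are zeros of $f$. This gives the estimate for $g^*$.
\end{proof}

Enlarge $q_0$ so that $g(p)\le1/4$ for all good $p$, and put
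$$
\tilde g(p)\ :=\ \frac{g(p)}{1-2g(p)}\ =\ g(p)+O(p^{-2}).
$$
Extend $g$, $g^*$ and $\tilde g$ multiplicatively to square-free integers coprime to $q_0$.

For $w\in\G$, let $\rho_w(p)$ be the proportion of $x\in\bG(\F_p)$ with $f(x)=f(xw)=0$. Clearly $\rho_w(p)\le g(p)$, and usually more is true.

\begin{lem}\label{lem:Psi}
There is an integer polynomial $\Psi$, not identically zero on $\bG$, such that $\rho_w(p)\ll p^{-2}$ uniformly over $w\in\G$ and good $p\nmid\Psi(w)$.
\end{lem}

\begin{proof}
Let $W\subset\bG\times\bG$ be the scheme defined by $f(x)=f(xw)=0$. Over $\Q$ it is isomorphic to $V\times V$, and has dimension $2D-2$. So the generic fiber of the projection $(x,w)\mapsto w$ has dimension at most $D-2$, or is empty. Fiber dimension is a constructible function on the integral scheme $\bG$ over $\Z$. The same bound therefore holds on a non-empty open set $\Psi\ne0$. The fibers are cut out by boundedly many equations of bounded degree, so over this open set they have $O(p^{D-2})$ points in $\F_p$.
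\end{proof}

\subsection{Equidistribution and the sieve}\label{sec:sieve}\

Choose $\g_*\in\G$ with $f(\g_*)\ne0$, and then $M\ge2$ such that $\ell^M\nmid f(\g_*)$ for every prime $\ell\mid q_0$. Call $q$ \emph{admissible} if it divides the $M$th power of a square-free integer.

Given constants $c,C>0$, we say that a random element $\xi$ of $\G$ is \emph{$n$-uniform} if
\begin{equation}\label{eq:unif}
\left|\,\bP[\xi\equiv x \ (\mathrm{mod}\ q)]-\frac1{|\G_q|}\right|\ \le\ Cq^Ce^{-cn}
\end{equation}
for all admissible $q$ and all $x\in\G_q$. We say that it is \emph{$n$-mixed} if in addition $\|\xi\|\le e^{Cn}$ always. Note that \eqref{eq:unif} is unaffected when $\xi$ is multiplied by a fixed element of $\G$.

The one deep input is the following theorem of Salehi Golsefidy, which extends his work with Varj\'u \cite{SGV}.

\begin{prop}[{\cite[Theorem 1]{SG}}]\label{prop:SG}
Let $S$ be a finite symmetric subset of $\operatorname{GL}_N(\Z)$, generating a group whose Zariski closure has perfect identity component. Fix $M$. Then the Cayley graphs with respect to $S$ of the reductions of this group modulo $d^M$, with $d$ square-free, form an expander family.
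\end{prop}

Since $\mu$ charges the identity, it follows that convolution by $\mu$ has norm at most $e^{-c}$ on the functions of mean zero on $\G_q$, for some $c>0$ and all admissible $q$. Hence $\g_n$ is $n$-mixed for suitable $c$ and $C$.

If $H$ is a fixed integer polynomial, not identically zero on $\bG$, and $\xi$ is $n$-uniform, then
\begin{equation}\label{eq:zero}
\bP[H(\xi)=0]\ \ll_H\ e^{-c'n}
\end{equation}
for some $c'>0$. Indeed, $H$ vanishes on a proportion $O_H(1/p)$ of $\bG(\F_p)$, and we apply \eqref{eq:unif} to one prime $p\asymp e^{c'n}$.

\begin{lem}\label{lem:sieve}
Given $U\ge1$, there is a $\delta>0$ such that the following holds with $z=e^{\delta n}$. Let $\xi$ be $(n/2)$-uniform, let $q\le z^U$ be admissible, let $Y\subset\G_q$, and let $y\le z$. For each good $p\le y$ not dividing $q$, let $Z_p\subset\bG(\F_p)$ have density $\sigma(p)\le2g(p)$. Then the probability that $\xi\bmod q$ lies in $Y$, and that $\xi\bmod p$ avoids $Z_p$ for all these $p$, is
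$$
\asymp\ \frac{|Y|}{|\G_q|}\prod_{p\le y,\ p\nmid q}(1-\sigma(p)).
$$
\end{lem}

\begin{proof}
We may assume $Y\ne\emptyset$. Let $d$ be a product of distinct sifting primes. By \eqref{eq:SA} and \eqref{eq:unif}, the probability that $\xi\bmod q\in Y$ and $\xi\bmod p\in Z_p$ for all $p\mid d$ is
$$
\frac{|Y|}{|\G_q|}\prod_{p\mid d}\sigma(p)+O\big((qd)^{N^2+C}e^{-cn/2}\big).
$$
As $\sigma(p)\le1/2$ and $\sigma(p)\ll1/p$, the sieve has bounded dimension. The Fundamental Lemma \cite[Lemma 6.3]{IK} provides upper and lower bound sieve weights of modulus at most $1$, supported on $d\le z^s$, whose main terms are $1+O(e^{-s})$ times the asserted quantity. Fix $s$ so large that this factor lies in $[1/2,2]$. The remainders total at most $z^{O_U(1)}e^{-cn/2}$, while the main term is $\gg z^{-UN^2}n^{-2k}$. So the remainders are negligible if $\delta$ is small.
\end{proof}

We now fix the parameters. Let $C_0\ge1$ be such that $\sum_{p\le y}g(p)\log p\le C_0\log y$ for $y\ge2$, and set
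$$
K:=10k,\qquad u:=8C_0K,\qquad U:=3u.
$$
Take $\delta$ from Lemma \ref{lem:sieve}, and write $z=z_n=e^{\delta n}$.

Three elementary facts about $X_n$ will be used repeatedly. First,
\begin{equation}\label{eq:P1}
n^{-k}\frac{\lambda^r}{r!}\asymp\pi_n(r)\qquad\text{if }\lambda=k\log n+O(1)\text{ and }r\ll\log n.
\end{equation}
Second, by Stirling's formula,
\begin{equation}\label{eq:P2}
\sum_n\bP[X_n\ge9k\log n]<\infty,\qquad \sum_n\bP[X_n\le\varepsilon\log n]<\infty,
\end{equation}
the latter for $k\ge2$ and a small $\varepsilon=\varepsilon(k)>0$. Third, $\pi_n(r-1)/\pi_n(r)=r/(k\log n)$. So for fixed $R_0$ and all $R\ge\varepsilon\log n$,
\begin{equation}\label{eq:P3}
\bP[X_n\le\min(R-R_0,K\log n)]\ \gg_{R_0}\ \bP[X_n\le R].
\end{equation}

\subsection{Estimates for a single time}\

For an integer $0\le r\le K\log n$, let $A_n(r)$ be the set of $\g\in\G$ such that
\begin{itemize}
\item $\ell^M\nmid f(\g)$ for every prime $\ell\mid q_0$, and
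\item the largest divisor $d$ of $f(\g)$ composed of good primes $p\le z$ is square-free, with $\omega(d)=r$ and $d\le z^u$.
\end{itemize}
These sets are disjoint as $r$ varies, and membership depends only on the integer $f(\g)$. A non-zero integer of size $e^{O(n)}$ has $O(1)$ prime factors above $z$. Hence there is a constant integer $R_0$ such that
\begin{equation}\label{eq:R0}
r\le\omega(f(\g))\le\Omega(f(\g))\le r+R_0
\qquad\text{if }\g\in A_n(r),\ \|\g\|\le e^{Cn}.
\end{equation}

\begin{lem}\label{lem:single}
If $\xi$ is $(n/2)$-uniform and $0\le r\le K\log n$, then
$$
\bP[\xi\in A_n(r)]\ \asymp\ \pi_n(r).
$$
\end{lem}

\begin{proof}
For each possible $d$, apply Lemma \ref{lem:sieve} with $q=q_0^Md^2$, with $y=z$, and with $Z_p=\{f=0\}$. The condition modulo $q_0^M$ has a fixed density, which is positive because $\g_*$ satisfies it. By \eqref{eq:mertens},
$$
\bP[\xi\in A_n(r)]\ \asymp\ n^{-k}\sum_d\ \prod_{p\mid d}\frac{g^*(p)}{1-g(p)}.
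$$
The sum is at most $(\sum_{p\le z}\tilde g(p))^r/r!$, and the upper bound follows from \eqref{eq:P1}.

For the lower bound, fix $y_0$ with $\sum_{p>y_0}g(p)^2\le1/(16K^2)$, and put
$$
L\ :=\ \sum_{y_0<p\le z}g^*(p)\ =\ k\log n+O(1).
$$
Then $r/L\le2K$. Draw $r$ primes independently from $(y_0,z]$, each equal to $p$ with probability $g^*(p)/L$. The probability that two of them coincide is at most $(r/L)^2\sum_{p>y_0}g(p)^2\le1/4$. The logarithm of their product has mean at most $2KC_0\log z$, so the product exceeds $z^u$ with probability at most $1/4$. Therefore
$$
\sum_d g^*(d)\ \ge\ \frac{L^r}{2\,r!},
$$
and we conclude by \eqref{eq:P1} again.
\end{proof}

For the convergence half of the theorem, we must also allow $f(\xi)$ to have a very large smooth part. This is handled by the decomposition of Erd\H os \cite{Er52} and Shiu \cite{Sh}; see \cite{CKPS} for its use with general equidistributed sequences.

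\begin{lem}\label{lem:Phi}
Let $\xi$ be $n$-mixed, and let $\Phi:\Z_{\ge0}\to[0,1]$ satisfy $\Phi(r+1)\le4K\,\Phi(r)$ for all $r$. Then for some $\lambda=k\log n+O(1)$,
$$
\bE\big[\Phi(\omega(f(\xi)))\,;\,f(\xi)\ne0\big]\ \ll\ n^{-k}\sum_{r\ge0}\Phi(r)\frac{\lambda^r}{r!}.
$$
\end{lem}

\begin{proof}
List the distinct good primes $p\le z$ dividing $f(\xi)$ in increasing order. Let $d$ be the product of the longest initial segment whose product is at most $z^2$.

Suppose first that $d$ uses the whole list. Then $0\le\omega(f(\xi))-\omega(d)\ll1$. By Lemma \ref{lem:sieve} with $q=d$, a given $d$ occurs in this way with probability $\ll n^{-k}\tilde g(d)$. The sum of $\tilde g(d)$ over those $d$ with $\omega(d)=r$ is at most $(\sum_{p\le z}\tilde g(p))^r/r!$. So this case contributes an acceptable amount.

Otherwise, let $p'$ be the next prime in the list, and define the integer $s\ge1$ by $z^{1/(s+1)}<p'\le z^{1/s}$. Then $d>z$, and all primes dividing $d$ are below $z^{1/s}$. Every other good prime dividing $f(\xi)$ exceeds $z^{1/(s+1)}$. Since $\log|f(\xi)|\ll n$, we get
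$$
0\ \le\ \omega(f(\xi))-\omega(d)\ \le\ C_1s
$$
for a constant $C_1$. By Lemma \ref{lem:sieve} with $y=z^{1/(s+1)}$, a given pair $(d,s)$ occurs with probability $\ll(s/n)^k\tilde g(d)$.

Let $A=1+C_1\log(4K)$ and $\tau=As/\log z$. As $d>z$, we have $1\le e^{-As}d^\tau$. For $p\le z^{1/s}$ we have $p^\tau=1+O(s\log p/\log z)$, whence
$$
\sum_{p\le z^{1/s}}\tilde g(p)p^\tau\ \le\ \lambda
$$
for some $\lambda=k\log n+O(1)$ independent of $s$. So the contribution of this case is
$$
\ll\ n^{-k}\sum_{s\ge1}s^k(4K)^{C_1s}e^{-As}\sum_{r\ge0}\Phi(r)\frac{\lambda^r}{r!},
$$
and the sum over $s$ converges.
\end{proof}

We thus obtain the order of magnitude of both tails.

\begin{thm}\label{thm:tails}
Let $\xi$ be $n$-mixed, and let $R\ge0$ be an integer. Then
\begin{equation}\label{eq:low}
\bP[\Omega(f(\xi))\le R]\ \le\ \bP[\omega(f(\xi))\le R]\ \ll\ \bP[X_n\le R].
\end{equation}
For fixed $\varepsilon>0$ and $R\ge\varepsilon\log n$, these three quantities have the same order. For $R\le K\log n$,
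\begin{equation}\label{eq:high}
\bP[\omega(f(\xi))\ge R]\ \asymp\ \bP[X_n\ge R].
\end{equation}
\end{thm}

\begin{proof}
If $R>K\log n$, then \eqref{eq:low} is trivial. Otherwise, apply Lemma \ref{lem:Phi} to the indicator function of $[0,R]$, and use \eqref{eq:P1}. The matching lower bound follows from Lemma \ref{lem:single}, \eqref{eq:R0} and \eqref{eq:P3}.

For the upper bound in \eqref{eq:high}, take $\Phi(r)=\min(1,(4K)^{r-R})$. The terms $\Phi(r)\lambda^r/r!$ decay geometrically as $r$ decreases from $R$, and also as $r$ increases from $\lfloor K\log n\rfloor$. So Lemma \ref{lem:Phi} and \eqref{eq:P1} give the bound $O(\bP[R\le X_n\le K\log n])$. The event $f(\xi)=0$ is negligible by \eqref{eq:zero}, since $\pi_n(R)\ge n^{-O(1)}$. The lower bound follows from Lemma \ref{lem:single}, \eqref{eq:R0}, and the same geometric decay.
\end{proof}

\subsection{Estimate for two times}\

Suppose that for each $n$ we are given a set of integers $\cR_n\subset[0,K\log n]$. Put
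\begin{equation}\label{eq:An}
A_n:=\bigcup_{r\in\cR_n}A_n(r),\qquad P_n:=\bP[X_n\in\cR_n].
\end{equation}

\begin{prop}\label{prop:pair}
Let $h\ge1$ and $m=n+h$. Let $\xi$ be $(n/2)$-uniform, and let $\zeta$ be $h$-mixed and independent of $\xi$.
\begin{enumerate}
\item If $h>n$, then $\bP[\g\zeta\in A_m]\ll P_m$, uniformly in $\g\in\G$.
\item If $h\le n$, then $\bP[\xi\in A_n,\ \xi\zeta\in A_m]\ll P_n(P_m+e^{-c'h})$.
\end{enumerate}
\end{prop}

\begin{proof}
In part (1), the element $\g\zeta$ is $(m/2)$-uniform, so Lemma \ref{lem:single} applies.

In part (2), the event $\Psi(\zeta)=0$ contributes $O(P_ne^{-c'h})$, by independence, \eqref{eq:zero} and Lemma \ref{lem:single}. Now condition on $\zeta=w$, where $\Psi(w)\ne0$. By Lemma \ref{lem:Psi},
\begin{equation}\label{eq:B}
B(w)\ :=\ \sum_p\rho_w(p)\ \ll\ 1+\sum_{p\mid\Psi(w)}\frac1p.
\end{equation}

Suppose that $\xi\in A_n(r)$ and $\xi w\in A_m(r')$, with associated divisors $d$ and $d'$. Write $z=z_n$. As $z\le z_m\le z^2$, the least common multiple $q$ of $d$ and $d'$ is at most $z^{3u}$. No good $p\le z$ with $p\nmid q$ divides $f(\xi)f(\xi w)$. Apply Lemma \ref{lem:sieve} with
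$$
Y=\{x: d\mid f(x),\ d'\mid f(xw)\},\qquad Z_p=\{x:f(x)f(xw)=0\}.
$$
Here $\sigma(p)=2g(p)-\rho_w(p)$, so $\prod_{p\le z}(1-\sigma(p))\ll n^{-2k}e^{B(w)}$. A given pair $(d,d')$ therefore occurs with probability
$$
\ll\ n^{-2k}e^{B(w)}\prod_{p\,\|\,dd'}\tilde g(p)\prod_{p\mid(d,d')}2\rho_w(p).
$$
Put $\lambda=\sum_{p\le z^2}\tilde g(p)=k\log n+O(1)$. Sort the pairs $(d,d')$ by the number $s$ of primes they share. The sum of the last two products over all pairs is then at most
$$
\sum_{s\le\min(r,r')}\frac{(2B(w))^s}{s!}\,\frac{\lambda^{r-s}}{(r-s)!}\,\frac{\lambda^{r'-s}}{(r'-s)!}
\ \le\
\frac{\lambda^{r+r'}}{r!\,r'!}\exp\left(\frac{2B(w)rr'}{\lambda^2}\right).
$$
Since $r,r'\ll\lambda$, we may use \eqref{eq:P1} and sum over $r\in\cR_n$ and $r'\in\cR_m$. This gives, for a constant $C_2$,
$$
\bP[\xi\in A_n,\ \xi w\in A_m]\ \ll\ e^{C_2B(w)}P_nP_m.
$$

It remains to show that
\begin{equation}\label{eq:mean}
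\bE\big[e^{C_2B(\zeta)}\,;\,\Psi(\zeta)\ne0\big]\ \ll\ 1.
\end{equation}
We have $\log|\Psi(\zeta)|\ll h$, so $\Psi(\zeta)$ has $O(h)$ prime factors. Those exceeding $h$ contribute $O(1)$ to \eqref{eq:B}. So do those in $(\sqrt h,h]$, by Mertens' theorem. Hence
$$
e^{C_2B(\zeta)}\ \ll\ \prod_{p\le\sqrt h,\ p\mid\Psi(\zeta)}\left(1+\frac{C_3}p\right)
$$
for a constant $C_3$. The right side is at most $h^{O(1)}$, and depends only on $\zeta$ modulo a square-free integer of size $e^{O(\sqrt h)}$. By \eqref{eq:unif}, its mean differs by $O(1)$ from its mean under the uniform measure. By \eqref{eq:SA}, the latter is $\prod_p(1+O(p^{-2}))\ll1$, because $\Psi$ vanishes on a proportion $O(1/p)$ of $\bG(\F_p)$. This proves \eqref{eq:mean}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main1}}\label{sec:end}\

We use the second Borel-Cantelli lemma in the following form \cite{KS}. If $E_n$ are sets in a finite measure space whose measures $|E_n|$ have infinite sum, then
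\begin{equation}\label{eq:KS}
|\limsup E_n|\ \ge\ \limsup_{T\to\infty}\frac{\big(\sum_{n\le T}|E_n|\big)^2}{\sum_{n,m\le T}|E_n\cap E_m|}.
\end{equation}

\begin{prop}\label{prop:div}
If $\sum P_n=\infty$, then almost surely $\g_n\in A_n$ for infinitely many $n$.
\end{prop}

\begin{proof}
Each $P_n$ is at most $1$. In every dyadic block $[2^i,2^{i+1})$ on which the $P_n$ sum to more than $2$, replace some of the $\cR_n$ by the empty set, so that the sum falls in $[1,2]$. The series still diverges, and now
\begin{equation}\label{eq:thin}
\sum_{n<m\le2n}P_m\ \le\ 4\qquad\text{for all }n.
\end{equation}

Fix $t$, and condition on $s_1,\dots,s_t$. Under the conditional measure, $\g_n$ is $(n/2)$-uniform for $n\ge2t$. The increment $\g_n^{-1}\g_{n+h}$ is $h$-mixed and independent of $\g_n$. For large $n$, let $E_n$ be the event $\g_n\in A_n$, and let $S_T$ be the sum of $P_n$ over these $n\le T$. Lemma \ref{lem:single}, Proposition \ref{prop:pair} and \eqref{eq:thin} give
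$$
\sum_{n\le T}\bP[E_n]\asymp S_T,\qquad\sum_{n,m\le T}\bP[E_n\cap E_m]\ll S_T^2+S_T.
$$
The constants do not depend on $t$ or on $s_1,\dots,s_t$. By \eqref{eq:KS},
$$
\bP[\limsup E_n\mid s_1,\dots,s_t]\ \ge\ c_0
$$
for a constant $c_0>0$. By L\'evy's zero-one law, the left side tends almost surely to the indicator function of $\limsup E_n$ as $t\to\infty$. So this event has probability one.
\end{proof}

We can now finish. The convergence case of (1) follows from \eqref{eq:low} and the first Borel-Cantelli lemma. For the convergence case of (2), replace $R(n)$ by $\min(R(n),\lfloor K\log n\rfloor)$. This enlarges the events, and keeps the series finite by \eqref{eq:P2}. Then apply \eqref{eq:high}.

For the divergence case of (1), take
$$
\cR_n\ =\ \Z\cap[0,\min(R(n)-R_0,K\log n)]
$$
when $R(n)\ge\varepsilon\log n$, and $\cR_n=\emptyset$ otherwise. By \eqref{eq:P2} and \eqref{eq:P3}, $\sum P_n=\infty$. For the divergence case of (2), take $\cR_n=\Z\cap[R(n),K\log n]$; here $\sum P_n=\infty$ by \eqref{eq:P2}. In both cases Proposition \ref{prop:div} and \eqref{eq:R0} give the result. \qed

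\section{Proof of Theorem \ref{thm:main2}}\label{sec:pf2}

In this section $\G=\SL_2(\Z)$, and $f(\g)$ is the value of $F$ at the first column of $\g$. The first column map makes $\SL_2$ a bundle of affine lines over the punctured plane. So $f$ cuts out a reduced hypersurface with $k$ components over $\Q$, and the estimates of \S\ref{sec:pf1} apply to it. The constants $c$ and $C$ will be absolute. Membership in $A_j$ depends only on the first column.

Let $I$ be a bounded interval of positive length, and let
$$
\cF_j(I)\ :=\ \{(a,b)\in\Z^2:\ \gcd(a,b)=1,\ 2^j\le b<2^{j+1},\ a/b\in I\}.
$$
We always take $j\ge j_0(I)$, so that $\#\cF_j(I)\asymp|I|4^j$. Complete each $(a,b)\in\cF_j(I)$ to the matrix
$$
\g(a,b)=\mat a{a^*}b{b^*}\in\SL_2(\Z),\qquad 0<b^*\le b.
$$

\begin{lem}\label{lem:mixed}
For suitable absolute $c$ and $C$, the following hold.
\begin{enumerate}
\item There is a $j$-mixed element $\xi_j$ whose first column is uniformly distributed on $\cF_j(I)$.
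\item For $h\ge1$, there is an $h$-mixed element $\zeta_h$ whose first column is uniformly distributed on the primitive vectors in $[-2^{h+2},2^{h+2}]^2$.
\item For $T\ge2^j$, a uniformly chosen element of $\{\g\in\SL_2(\Z):\|\g\|\le T\}$ is $j$-uniform.
\end{enumerate}
\end{lem}

\begin{proof}
The set $\cF_j(I)$ consists of the primitive vectors in the dilate by $2^j$ of a fixed convex region. Let $\mathcal A$ be the area of this dilate. By M\"obius inversion, the number of such vectors in a given primitive class modulo $q$ is
$$
\frac{\mathcal A}{q^2}\prod_{\ell\nmid q,\ \ell\text{ prime}}(1-\ell^{-2})+O_I(j2^j).
$$
The main term does not depend on the class. Put $\xi_j=\g(a,b)\mat1t01$, where $(a,b)$ is uniform on $\cF_j(I)$, and $t$ is independent and uniform on $\{1,\dots,2^j\}$. As $t$ runs modulo $q$, we obtain once each matrix of $\SL_2(\Z/q\Z)$ with the given first column. So \eqref{eq:unif} holds with error $O_I(q^2j2^{-j})$, and $\|\xi_j\|\ll_I4^j$. For $j\ge j_0(I)$, the dependence on $I$ is absorbed by absolute $c$ and $C$. This proves (1), and (2) is proved in the same way.

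Part (3) is the uniform lattice point count that follows from Selberg's eigenvalue bound; see \cite[\S3]{NS}. It states that, for absolute $\kappa,\eta>0$, the number of $\g\in\SL_2(\Z)$ with $\|\g\|\le T$ in any given class modulo $q$ is $\kappa T^2/|\SL_2(\Z/q\Z)|+O(T^{2-\eta})$.
\end{proof}

Say that a fraction $a/b$ in lowest terms has \emph{scale} $j$ if $2^j\le b<2^{j+1}$. The next statement takes the place of Proposition \ref{prop:div}. We keep the notation \eqref{eq:An}.

\begin{prop}\label{prop:div2}
Suppose that $\sum P_j=\infty$. Then almost every $\alpha$ has, for infinitely many $j$, a convergent $a/b$ of scale $j$ with $\g(a,b)\in A_j$.
\end{prop}

\begin{proof}
As before, we may assume \eqref{eq:thin}. Let $E_j$ be the union of the open intervals of radius $4^{-j}/8$ about the fractions $a/b$ with $(a,b)\in\cF_j(I)$ and $\g(a,b)\in A_j$. These intervals are disjoint. Their radius is less than $1/(2b^2)$, so by Legendre's criterion $a/b$ is a convergent of every irrational number in its interval. By Lemmas \ref{lem:mixed}(1) and \ref{lem:single},
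\begin{equation}\label{eq:Ej}
|E_j|\ \asymp\ |I|\,P_j.
\end{equation}

Suppose that the interval about $a/b$ in $E_j$ meets the interval about $a'/b'$ in $E_{j+h}$, where $h\ge1$. Define the primitive vector $(x,y)$ by
$$
\binom{a'}{b'}\ =\ \g(a,b)\binom xy.
$$
Then $|y|=|ab'-a'b|\le bb'4^{-j}/4\le2^h$, and $|x|=|b'-yb^*|/b\le2^{h+2}$. The two intervals overlap in length at most $4^{-j-h}$. There are $O(|I|4^j)$ choices for $(a,b)$, and $O(4^h)$ for $(x,y)$. Therefore
\begin{equation}\label{eq:overlap}
|E_j\cap E_{j+h}|\ \ll\ |I|\cdot\bP[\g\in A_j,\ \g\zeta_h\in A_{j+h}].
\end{equation}
Here $\g=\g(a,b)$, with $(a,b)$ uniform on $\cF_j(I)$ and independent of $\zeta_h$.

If $h>j$, condition on $\g$ and use Proposition \ref{prop:pair}(1). Since $\bP[\g\in A_j]=\bP[\xi_j\in A_j]$, this bounds \eqref{eq:overlap} by $O(|I|P_jP_{j+h})$, with a constant independent of $I$.

If $h\le j$, note that the matrices $\g(a,b)$ make up a proportion $\gg_I1$ of a ball in $\SL_2(\Z)$ of radius $T$, where $2^j\le T\ll_I2^j$. At the cost of a factor $O_I(1)$, we may replace $\g$ by a uniform element of that ball. Lemma \ref{lem:mixed}(3) and Proposition \ref{prop:pair}(2) then bound \eqref{eq:overlap} by $O_I(P_j(P_{j+h}+e^{-c'h}))$.

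Writing $S_J=\sum_{j_0\le j\le J}P_j$ and using \eqref{eq:thin}, we conclude that
$$
\sum_{j_0\le j,j'\le J}|E_j\cap E_{j'}|\ \le\ O(|I|S_J^2)+O_I(S_J).
$$
By \eqref{eq:KS} and \eqref{eq:Ej}, the set $\limsup E_j$ has measure at least $c_0|I|$, with $c_0>0$ independent of $I$. It lies in the closure of $I$. So the numbers $\alpha$ with the required property fill a proportion at least $c_0$ of every interval. By Lebesgue's density theorem, their complement is null.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
We first prove the theorem with $R(n)$ replaced by $R(j)$, where $j$ is the scale of $p_n/q_n$. For this, $R$ may be arbitrary. A convergent of scale $j$ lies within $4^{-j}$ of $\alpha$. Thus, within a fixed bounded set, the $\alpha$ having a convergent $a/b$ of scale $j$ with $\omega(F(a,b))\le R(j)$ have measure
$$
\ll_I\ \bP[\omega(f(\xi_j))\le R(j)],
$$
for a large enough $I$. The same is true with $\ge$ in place of $\le$. The convergence cases now follow from Theorem \ref{thm:tails}, as in \S\ref{sec:end}. The divergence cases follow from Proposition \ref{prop:div2} and \eqref{eq:R0}, with the sets $\cR_j$ chosen in \S\ref{sec:end}.

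It remains to pass from $j$ to $n$. By the Khinchin-L\'evy theorem, $n^{-1}\log_2q_n\to\pi^2/(12\log^22)=1.71\ldots$ for almost every $\alpha$. So $n\le j\le2n$ for large $n$, and monotonicity gives
$$
R(\lfloor j/2\rfloor)\ \le\ R(n)\ \le\ R(j).
$$
Put $R'(j)=R(\lfloor j/2\rfloor)$. By \eqref{eq:P1}, we have $\pi_{2i}(r)\asymp\pi_{2i+1}(r)\asymp\pi_i(r)$ for $r\le K\log i$. By \eqref{eq:P2}, larger values of $r$ contribute a finite amount to all our series. Hence $\Sigma^\pm(R')$ converges if and only if $\Sigma^\pm(R)$ does. Applying the first paragraph to $R$ and to $R'$ completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{thm:limits} and \ref{thm:rec}}\label{sec:pf3}

\begin{proof}[Proof of Theorem \ref{thm:limits}]
Let $\beta$ be $\beta_k^-$ (with $k\ge2$) or $\beta_k^+$. For real $x$ and large $n$, put
$$
R(n)=\lfloor\beta\log n+x\log\log n\rfloor.
$$
This sequence is eventually non-decreasing. As $\beta\ne k$, the relevant tail of $X_n$ decays geometrically from $R(n)$ onward, so it is $\asymp\pi_n(R(n))$. The left side of \eqref{eq:beta} has derivative $\log(k/t)$, and Stirling's formula gives
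$$
\pi_n(R(n))\ \asymp_x\ \frac1n\,(\log n)^{x\log(k/\beta)-1/2}.
$$
The sum over $n$ converges exactly when $x\log(k/\beta)<-1/2$. Now apply Theorem \ref{thm:main1} or Theorem \ref{thm:main2} for all rational $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rec}]
Let $R_0$ be as in \eqref{eq:R0}, and take $\cR_n=\{0\}$. Then $P_n=n^{-k}$, and $\g_n\in A_n$ implies $\Omega(f(\g_n))\le R_0$. If $k=1$, the claim follows from Proposition \ref{prop:div}.

Let $k\ge2$, and let $x$ be large. Summing \eqref{eq:low} over $n\ge x$ gives
$$
\bP[T_R\ge x]\ \ll_R\ x^{1-k}(\log x)^R.
$$
So $T_R$ is almost surely finite, and so are its moments of order $\theta<k-1$.

In the other direction, let $Z$ count the $n\in[x,2x)$ with $\g_n\in A_n$. Lemma \ref{lem:single} gives $\bE[Z]\asymp x^{1-k}$, and Proposition \ref{prop:pair}(2) gives $\bE[Z^2]\ll x^{1-k}$. By Cauchy-Schwarz,
$$
\bP[T_R\ge x]\ \ge\ \bP[Z>0]\ \gg\ x^{1-k}.
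$$
Hence $\bE[T_R^\theta]=\theta\int_0^\infty x^{\theta-1}\,\bP[T_R\ge x]\,dx$ is infinite for $\theta\ge k-1$.
\end{proof}

\end{document}
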